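\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\Fs}{F^{*}}

\begin{document}

\title[Large orbits and bases on conjugacy classes]{Large orbits and bases of coprime automorphism groups on conjugacy classes}
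\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a finite group $A$ acts faithfully and coprimely on a finite group $H$. Keller proved that if $A$ is a $p$-group, then some conjugacy class of $H$ has a stabilizer of order at most $|A|^{1/2}$, and he asked whether this holds for every $A$. We prove a stronger statement: for arbitrary $A$ and $H$ there are two conjugacy classes of $H$ whose stabilizers in $A$ intersect trivially. The same is true for irreducible characters. Neither the number two nor the exponent $1/2$ can be improved. The proof uses the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Faithful coprime actions of finite groups have large orbits. Halasi and Podoski \cite{HP} proved that if $A$ acts faithfully on $H$ and $(|A|,|H|)=1$, then $C_A(x)\cap C_A(y)=1$ for some $x,y\in H$. In other words, $A$ has a base of size two on the elements of $H$, and hence an orbit of length at least $|A|^{1/2}$.

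Less has been known about the actions of $A$ on the conjugacy classes and on the irreducible characters of $H$, which are permutation isomorphic. Let $b$ be the largest orbit length in these actions. For solvable $H$, Moret\'o \cite{Mo} showed that $|A|\le b^{19}$ if $A$ is a $p$-group. Keller and Yang \cite{KY} obtained $|A|\le b^{49}$ if $A$ and $H$ are both solvable, and they expected the true exponent to be close to $2$. Recently Keller proved the sharp bound $|A|\le b^2$ for $p$-groups $A$, first for solvable $H$ \cite{K1} and then for all $H$ \cite{K2}. He asked whether it holds for all $A$; see \cite[Section 13]{K2}. We answer this question by showing that the theorem of Halasi and Podoski remains true for classes. The stabilizer in $A$ of a class, an orbit or a character $c$ is denoted by $C_A(c)$.

\begin{thmA}
Suppose that a finite group $A$ acts faithfully and coprimely on a finite group $H$. Then there are conjugacy classes $c_1$ and $c_2$ of $H$ such that
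\[ C_A(c_1)\cap C_A(c_2)=1. \]
In particular, $|C_A(c)|\le |A|^{1/2}$ for some conjugacy class $c$ of $H$.
\end{thmA}

The first assertion strengthens \cite[Theorem A]{K2} even when $A$ is a $p$-group. In the examples of \cite[Theorem B]{K1}, every class has a stabilizer of order at least $|A|^{1/2}$, so both assertions are best possible.

\begin{corB}
Under the hypotheses of Theorem A there are $\chi_1,\chi_2\in\Irr(H)$ such that $C_A(\chi_1)\cap C_A(\chi_2)=1$. Consequently $|A|\le b^2\le k(H)^2$, where $k(H)$ is the number of conjugacy classes of $H$.
\end{corB}

Following \cite{K1,K2}, we deduce Theorem A from a statement on linear groups. For a set of primes $\pi$, a group is \emph{$\pi'$-closed} if it has a normal Hall $\pi'$-subgroup. We write $Q^\infty$ for the last term of the derived series of a group $Q$.

\begin{thmC}
Let $G=KA$ be a finite $\pi'$-closed group, where $K=O_{\pi'}(G)$ and $A$ is a Hall $\pi$-subgroup, and suppose that $O_\pi(G)>1$. Let $V$ be a faithful irreducible $G$-module over a field of prime order $r\notin\pi$. Then there are $v,w\in V$ such that $D=C_A(Kv)\cap C_A(Kw)$ and $Q=[K,D]$ have the following properties.
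\begin{enumerate}[\rm (a)]
\item $Q$ fixes $w$.
\item $Q^\infty$ centralizes the Fitting subgroup $F(Q)$.
\item If $D_1\le D$ and $Q_1=[K,D_1]$ is solvable, then $D_1$ has a regular orbit on $Q_1/Q_1'$.
\end{enumerate}
\end{thmC}

Let us explain the form of this statement. One cannot always achieve $D=1$; an example is given in Section 12. Instead we allow a subgroup $D$ to survive on $V$ and remove it afterwards with one element $k\in Q$. Conditions (b) and (c) provide such an element for any number of modules simultaneously. Condition (a) ensures that $k$ and $w$ can be combined into a single conjugacy class of $VK$. As a result, the vectors need not detect automorphisms of the components of $K$, and no bounds for representation degrees of simple groups are required.

Several ideas are taken from earlier work. The reduction by means of the generalized Fitting subgroup, the use of three colours for permutation groups, and the use of scalars which need not belong to $G$ come from \cite{K2}. The theorem of Halasi and Podoski is an ingredient of our proof. The classification of finite simple groups enters through \cite{HP}, through theorems of Seress, Dolfi and Hering, and through the description of coprime automorphisms of simple groups and of the simple $3'$-groups. Some of the quoted results rely on computer calculations, but we need no further ones.

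Section 2 contains preliminaries and Section 3 the reduction to Theorem C. Imprimitive actions are treated in Section 4 and products of simple groups in Section 5. Sections 6 to 9 deal with primitive modules, and Section 10 with modules induced from one-dimensional semilinear groups. The proofs are completed in Section 11, and Section 12 contains some remarks.

\section{Notation and auxiliary results}

All groups and modules are finite. We fix a set $\pi$ of primes which does not contain every prime, and we let
\[ d=\text{the smallest prime not in }\pi. \]
Every $\pi'$-number other than $1$ is at least $d$. Unless stated otherwise, $G$ is a $\pi'$-closed group, $K=O_{\pi'}(G)$, $A$ is a Hall $\pi$-subgroup of $G$, and $C=O_\pi(G)=C_A(K)$. Subgroups and quotients of $G$ are again $\pi'$-closed. By the Feit--Thompson theorem, $K$ is solvable if $2\in\pi$, and $A$ is solvable otherwise. We write $E(X)$ for the product of the components of a group $X$, put $\Fs(X)=F(X)E(X)$, and let $\PP(Y)$ be the projective space of a vector space $Y$. An orbit or a colouring is \emph{regular} if its point stabilizer, respectively its stabilizer, is trivial.

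We use standard facts on coprime action \cite[Chapters 3 and 4]{Is08}, in particular the following. Part (a) is Glauberman's lemma, and for (c) see \cite[Lemma 2.5]{K2}.

\begin{lemma}\label{coprime}
Let $G$ act on a set, let $D$ be a $\pi$-subgroup of $G$, and put $Q=[K,D]$.
\begin{enumerate}[\rm (a)]
\item If $D$ stabilizes a $K$-orbit, then it has fixed points in this orbit, and $C_K(D)$ is transitive on them.
\item We have $Q\unlhd KD$, $K=C_K(D)Q$ and $Q=[Q,D]$. Hence an element of $D$ which stabilizes an orbit $Kv$ also stabilizes $Qv$, and $C_D(Q)=C_D(K)$.
\item $C_D(\Fs(K))=C_D(K)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.1, Lemma 3.3, Corollary 2.4]{HP}}]\label{hp}
Let $Y$ be a vector space, and let $L\le\GL(Y)$ have order prime to $|Y|$.
\begin{enumerate}[\rm (a)]
\item There are $y_1,y_2\in Y$ with $C_L(y_1)\cap C_L(y_2)=1$.
\item There are two points of $\PP(Y)$, possibly equal, such that only scalars in $L$ fix both.
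\item Every permutation group which is a $\pi$-group has a regular colouring with at most $d$ colours.
\end{enumerate}
\end{theorem}

\begin{theorem}[Seress \cite{Se}, Dolfi \cite{Do}]\label{seress}
Let $T$ be a primitive group of degree $n\ge6$ which does not contain the alternating group.
\begin{enumerate}[\rm (a)]
\item $T$ has a regular colouring with at most four colours.
\item Suppose that $T$ has a normal Hall subgroup different from $1$ and $T$. Then some subset has trivial stabilizer in $T$, or $n\in\{7,8,9\}$ and $T\le\AGaL_1(n)$.
\end{enumerate}
\end{theorem}

Part (b) is read off from the list of $43$ groups in \cite[Theorem 2]{Se}, which is reproduced in \cite{DHM}.

\begin{lemma}\label{abelian}
Let $D$ act coprimely on an abelian group $M$.
\begin{enumerate}[\rm (a)]
\item Let $N\le M$ be $D$-invariant, and suppose that some element of $M/N$ has stabilizer $D_1=C_D(M/N)$. Then for every $m\in M$ there is an element of $M$ whose stabilizer in $D$ is $C_{D_1}(m)$.
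\item If $D$ is abelian and acts faithfully, then $D$ has a regular orbit on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M=C_M(D_1)\times[M,D_1]$ and $[M,D_1]\le N$. For (a), lift the given element of $M/N$ to $C_M(D_1)$, and multiply it by the component of $m$ in $[M,D_1]$. Part (b) follows by induction on $|D|$, taking for $M/N$ a nontrivial irreducible quotient module.
\end{proof}

\section{The reduction of Theorem A}

Besides Theorem C we need the following extension of \cite[Theorem 3.1]{K2} to sets of primes. It is proved in Section 5.

\begin{theorem}\label{layer}
Let $E\unlhd G$ be a product of components of $K$. Then there is $z\in E$ such that every element of $A$ which stabilizes the $K$-class of $zZ(E)$ centralizes $E$.
\end{theorem}

\begin{lemma}\label{reduction}
Theorems C and \ref{layer} imply Theorem A.
\end{lemma}

\begin{proof}
Let the $\pi$-group $A$ act faithfully on the $\pi'$-group $H>1$, and put $G=HA$, so that $O_\pi(G)=1$. We use induction on $|H|$.

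\textbf{Step 1.} We may assume that $C_A(H/N)>1$ whenever $1<N\le H$ and $N\unlhd G$. Then $\Phi(G)=1$.

If $A$ is faithful on $H/N$, we lift two suitable classes of $H/N$. For the second assertion, note that $\Phi(G)\le F(G)\le H$. By the Frattini argument $C_A(H/\Phi(G))$ is normal in $G$, and hence trivial.

\textbf{Step 2.} We may assume that $E(H)=1$.

Suppose that $E=E(H)>1$. Then $Z(E)\le\Phi(G)=1$. Choose $z\in E$ by Theorem \ref{layer}, and put $A_0=C_A(E)$ and $H_0=[H,A_0]\le C_H(E)<H$. As $A_0$ is faithful on $H_0$, induction gives $x,y\in H_0$ whose $H_0$-classes have trivial common stabilizer in $A_0$. By Lemma \ref{coprime}(b) the same holds for their $H$-classes. Now $zx\in E\times C_H(E)$, so an element of $A$ which stabilizes $(zx)^H$ stabilizes $z^H$ and $x^H$, and therefore lies in $A_0$. Thus $(zx)^H$ and $y^H$ are as required.

\textbf{Step 3.} Choice of two vectors.

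By Gasch\"utz's theorem \cite[III, 4.4 and 4.5]{Hu}, the group $V=F(G)=\Fs(H)$ is a direct sum of abelian minimal normal subgroups $V_i$ of $G$, and it has a complement $L$. We may assume that $L=KA$, where now $K=L\cap H$. By Lemma \ref{coprime}(c), $L$ is faithful on $V$. The group $C_A(H/V_i)>1$ centralizes $K$ and acts faithfully on $V_i$. So Theorem C applies to $L/C_L(V_i)$ and yields $v_i,w_i\in V_i$. Put
\[ v=\sum_iv_i,\qquad w=\sum_iw_i,\qquad D=C_A(Kv)\cap C_A(Kw),\qquad Q=[K,D]. \]
The image of $Q$ in $L/C_L(V_i)$ is a normal subgroup of the corresponding group in Theorem C. Hence $Q$ fixes $w$, and $Q^\infty$ centralizes $F(Q)$.

\textbf{Step 4.} There is $k\in Q$ with $C_D(k^K)=1$.

Put $E=E(Q)$, $D_0=C_D(E)$ and $Q_0=[K,D_0]$. The group $Q_0^\infty\unlhd Q$ centralizes $E$ and $F(Q)$. So it lies in $Z(\Fs(Q))$, and $Q_0$ is solvable. By Theorem C(c), for each $i$ there is a quotient of $Q_0/Q_0'$ on which $C_{D_0}(V_i)$ acts trivially and $D_0/C_{D_0}(V_i)$ has a regular orbit. Repeated use of Lemma \ref{abelian}(a) gives $k_0\in Q_0$ with $C_{D_0}(k_0Q_0')=1$. Choose $z\in E$ by Theorem \ref{layer}, applied to $KD$, and put $k=zk_0$.

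Let $a\in D$ stabilize $k^K$. Since $k$ and $z$ induce the same automorphism of $E$, the element $a$ stabilizes the $K$-class of $zZ(E)$, and so $a\in D_0$. By Lemma \ref{coprime}(b), $a$ stabilizes $k^{Q_0}=z\,k_0^{Q_0}$. As it fixes $z$, it fixes $k_0Q_0'$, and $a=1$.

\textbf{Step 5.} The classes of $v$ and $kw$ are as required.

Let $a\in A$ stabilize both. Then $a$ stabilizes $Kv$, and there is $g\in K$ with $k^a=k^g$ and $w^a-w^g\in[V,k^a]$. The subgroup $N=Q\cap Q^a$ is normal in $K$, contains $k^a$, and fixes $w^a$ and $w^g$. Since $V$ is completely reducible for $N$, we get
\[ w^a-w^g\in C_V(N)\cap[V,N]=0. \]
Thus $a\in D$, and $a=1$ by Step 4.
\end{proof}

\section{The imprimitive case}

We begin with a variant of \cite[Lemma 5.5]{K2}. A colouring $\Delta=\Delta_0\cup\Delta_1\cup\Delta_2$, where empty parts are allowed, is \emph{good} for a permutation group on $\Delta$ if its stabilizer is a $\pi'$-group.

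\begin{lemma}\label{colouring}
Let $G\le\Sym(\Delta)$, and suppose that $K$ is transitive and $n=|\Delta|>1$.
\begin{enumerate}[\rm (a)]
\item There is a good colouring in which $\Delta_1$ and $\Delta_2$ are nonempty.
\item Unless $2\in\pi$ and $n\in\{3,5\}$, there are at least $d$ orbits of good colourings with $|\Delta_1|>|\Delta_2|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, noting that $n\ge d$. For (a) it suffices to find any good colouring, since we may refine it and rename the colours. If $G=K$, all colourings are good and we are done. So let $G>K$.

\textbf{Step 1.} The case that $G$ is imprimitive.

Let $\Sigma$ be a nontrivial system of blocks of size $t$, so that $t\ge d$. By (a), the group induced on $\Sigma$ has a good colouring with $\Sigma_1,\Sigma_2\ne\emptyset$. The group induced on a block has a good colouring $\gamma$ which uses colour $2$, and uses colour $1$ at least as often. Let $1\le j\le t$. Colour the blocks in $\Sigma_2$ with translates of $\gamma$, give colour $1$ to $j$ points of each block in $\Sigma_1$, and give colour $0$ to all other points.

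A $\pi$-element $g$ preserving this colouring preserves each $\Sigma_i$. So it fixes every block, and it acts trivially on the blocks in $\Sigma_2$. By Lemma \ref{coprime}(a), $C_K(g)$ is transitive on $\Sigma$, and so $g=1$. The $t$ colourings obtained have different positive values of $|\Delta_1|-|\Delta_2|$.

\textbf{Step 2.} The case that $G$ is primitive.

If $n\le5$, then $G$ is $S_3$, $A_4$, or a Frobenius group of order $10$ or $20$. Two singletons $\Delta_1,\Delta_2$ give (a). Part (b) only concerns $A_4$, where $d=2$, and we take $(|\Delta_1|,|\Delta_2|)=(2,0)$ and $(2,1)$.

Let $n\ge6$, so that Theorem \ref{seress}(b) applies. If $G\le\AGaL_1(n)$ with $n\in\{7,8,9\}$, which is automatic for $n=7$, we take $\Delta_2=\{0\}$. For $\Delta_1$ we take a subset of $\GF(n)^\times$ of size at least $2$ with trivial stabilizer in $\GaL_1(n)$. For $n=7$ there are eight orbits of such subsets. There are such subsets of sizes $2,5$ for $n=8$, and of sizes $2,3,5,6$ for $n=9$. This suffices, since $d$ is at most $7$, $2$, $3$, respectively.

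Otherwise let $\Delta_0$ be a subset with trivial stabilizer such that $m=n-|\Delta_0|\ge n/2$. There are at least $2^{m-2}$ ways to complete the colouring with $|\Delta_1|>|\Delta_2|$, and they lie in different orbits. Finally $2^{m-2}\ge d$, because $d=2$ for even $n$, $d\le3$ for $n=9$, and $2^{m-2}\ge n$ for $n\ge11$.
\end{proof}

Let $G$ act on a group $V$, whose identity we denote by $0$. Two pairs $(v,w)$ and $(\tilde v,\tilde w)$ in $V$ are \emph{equivalent} if some element of $G$ maps $(Kv,Kw)$ to $(K\tilde v,K\tilde w)$. The pair $(v,w)$ is \emph{regular} if every $\pi$-element which stabilizes $Kv$ and $Kw$ acts trivially on $V$. In Theorem C a regular pair gives $D=1$, and so it has all the required properties.

For the rest of this section, $V$ is a direct product of subgroups $W_\omega$, $\omega\in\Omega$, which are permuted transitively by $G$. Let $W$ be one of them, $J=N_G(W)$, and $n$ the common length of the $K$-orbits on $\Omega$. For such an orbit $\Delta$, let $V_\Delta$ be the product of the $W_\omega$ with $\omega\in\Delta$.

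Suppose that $d$ pairs in $V_\Delta$ are given which are inequivalent under $N_G(V_\Delta)$. By Theorem \ref{hp}(c), the group induced by $G/K$ on the set of $K$-orbits has a regular colouring with $d$ colours. On each $K$-orbit of colour $i$ we place a $G$-translate of the $i$-th pair. We say that the resulting pair $(v,w)$ in $V$ is obtained by \emph{gluing}. An element which stabilizes $Kv$ and $Kw$ preserves the colouring. Hence it stabilizes every $\Delta$ and the $K$-orbits of the components of $v$ and $w$ in $V_\Delta$.

\begin{proposition}\label{induce}
\leavevmode
\begin{enumerate}[\rm (a)]
\item Suppose that $J/C_J(W)$ is not a $\pi'$-group. If $J$ has $d$ inequivalent regular pairs in $W$, or if $n>1$ and $J$ has one regular pair in $W$, then $G$ has a regular pair in $V$.
\item Let $\mathcal X\subseteq W-\{0\}$ be $J$-invariant. If $n=1$, suppose that $\mathcal X$ contains $d$ orbits of $J$. If $n>1$, suppose that $\mathcal X$ contains two orbits of $J\cap K$, and that $2\notin\pi$ or $n\notin\{3,5\}$. Then there is $v\in V$ such that $C_A(Kv)$ normalizes every $W_\omega$ and fixes in it a $G$-translate of an element of $\mathcal X$.
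\end{enumerate}
\end{proposition}

\begin{proof}
For $n=1$ both parts follow by gluing and Lemma \ref{coprime}(a), where in (b) we use pairs $(x,0)$. So let $n>1$, and let $\Delta$ be the $K$-orbit belonging to $W$. Note that $Kx\cap W=(J\cap K)x$ for $x\in W$.

(a) Let $(x,y)$ be a regular pair in $W$. We may assume that $0,x,y$ lie in three different $(J\cap K)$-orbits. Indeed, otherwise $(x,0)$, say, is already regular, and we replace $y$ by the image of $x$ under a $\pi$-element acting nontrivially on $W$. Take a colouring as in Lemma \ref{colouring}(a), and let $w\in V_\Delta$ have its components in $\{0\}$, $Kx$, $Ky$ on $\Delta_0$, $\Delta_1$, $\Delta_2$, respectively. For $1\le j\le n$, let $v_j\in V_\Delta$ have $j$ components in $Kx$ and all others zero.

Let $g$ be a $\pi$-element which stabilizes $Kv_j$ and $Kw$. After conjugation in $K$, it fixes $w$. Now $g$ stabilizes $Kx$, hence also $Ky$, and so it preserves the colouring. Thus $g$ fixes every point of $\Delta$, and it acts trivially on $W$. As $C_K(g)$ is transitive on $\Delta$, it acts trivially on $V_\Delta$. We have found $n\ge d$ inequivalent regular pairs in $V_\Delta$, and we glue them.

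(b) Let $x,y\in\mathcal X$ lie in different $(J\cap K)$-orbits. Each of $d$ inequivalent colourings from Lemma \ref{colouring}(b) defines an element $w\in V_\Delta$ as above. An element of $G$ which maps one of these elements to another, or to itself, stabilizes $Kx$, because $|\Delta_1|>|\Delta_2|$. So it maps the first colouring to the second. Hence the $d$ pairs $(w,0)$ are inequivalent. Moreover, a $\pi$-subgroup stabilizing $Kw$ fixes each $\omega\in\Delta$ and stabilizes the $N_K(W_\omega)$-orbit $Kx\cap W_\omega$, in which it has a fixed point. Gluing completes the proof.
\end{proof}

We call a $\pi$-subgroup $D$ of $G$ \emph{tame} if
\begin{enumerate}
\item[(T1)] $D\cap C=1$;
\item[(T2)] $[K,D]^\infty$ centralizes $F([K,D])$;
\item[(T3)] whenever $D_1\le D$ and $[K,D_1]$ is solvable, $D_1$ is abelian and $[K,D_1]$ is nilpotent.
\end{enumerate}
A vector is \emph{tame} if all $\pi$-subgroups of its stabilizer are tame.

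\begin{lemma}\label{tame}
Let $G$ be faithful on $V$. Suppose that $D\le A$ normalizes every $W_\omega$ and that its image in every $N_G(W_\omega)/C_G(W_\omega)$ is tame. Then $D$ satisfies {\rm (b)} and {\rm (c)} of Theorem C.
\end{lemma}

\begin{proof}
For $D_1\le D$, the group $Q_1=[K,D_1]$ acts trivially on $\Omega$, and $Q_1=[Q_1,D_1]$. Hence $Q_1=[N_K(W_\omega),D_1]$ for every $\omega$. So $D_1$ and $Q_1$ are subdirect products of the corresponding groups on the $W_\omega$, and $D$ inherits (T1)--(T3). If $Q_1$ is solvable, then the abelian group $D_1$ acts faithfully on the nilpotent group $Q_1$, and hence on $Q_1/Q_1'$. Now apply Lemma \ref{abelian}(b).
\end{proof}

\section{Groups acting on products of simple groups}

Let $S$ be a nonabelian simple group, and let $p$ be a prime which divides $|\Aut(S)|$ but not $|S|$. Then $S$ is of Lie type over a field $\GF(\ell^f)$, with $\ell$ prime and $p\mid f$, and every subgroup of order $p$ of $\Aut(S)$ is conjugate to one generated by a field automorphism $\varphi$ \cite[Lemma 5.1]{K2}.

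\begin{lemma}\label{zsig}
If the cyclotomic polynomial $\Phi_k$ occurs in the order formula of $S$, then $\ell^{fk}-1$ has Zsigmondy primes. Each of them is congruent to $1$ modulo $p$, divides $|S|$, and does not divide $|C_S(\varphi)|$.
\end{lemma}

\begin{proof}
For $p\ge5$ see \cite[Lemmas 5.1 and 5.2]{K2}. For $p=3$ we have $S=\Sz(2^f)$, $C_S(\varphi)=\Sz(2^{f/3})$ and $k\in\{1,4\}$, and the assertion follows from the order formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layer}]
We may assume that $E>1$, so that $d=2$. An automorphism which is trivial on $E/Z(E)$ is trivial on $E$. Treating the $G$-orbits of simple factors of $E/Z(E)$ separately, we may assume that there is only one orbit. Let $S$ be a simple factor, and let $\mathcal X$ be the set of nonidentity elements of $S$ whose centralizer in $\Aut(S)$ is a $\pi'$-group.

The set $\mathcal X$ contains elements of two different orders. This is clear if $\Aut(S)$ is a $\pi'$-group. Otherwise it follows from Lemma \ref{zsig}, because at least two values of $k$ occur and the primes in that lemma do not depend on $p$. Now Proposition \ref{induce}(b), applied to $E/Z(E)$, gives the result.
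\end{proof}

\section{The primitive case: structure}

In Sections 6, 8 and 9, let $W$ be a faithful, irreducible and primitive $G$-module of characteristic $r\notin\pi$, and suppose that $C>1$. By primitivity, every semisimple subalgebra of $\End(W)$ which is normalized by $G$ is simple. In particular, every abelian normal subgroup of $G$ spans a field.

Let $\F=\GF(q)$ be maximal among the subfields of $\End(W)$ normalized by $G$. If $2\notin\pi$, then $C$ is solvable, and we choose $\F$ so that it contains a nontrivial abelian normal $\pi$-subgroup of $G$. If $2\in\pi$, then $q$ is odd. So in both cases
\begin{equation}\label{pzero}
\text{some prime } p_0\in\pi \text{ divides } q-1.
\end{equation}
Put $B=C_G(\F)$ and $E=E(K)$. Then $G/B$ is cyclic and $E\le B$. If $N\unlhd G$ and $N\le B$, then the $\F$-span of $N$ is simple with centre $\F$, and so it is a full matrix algebra over $\F$. We denote its simple module by $X_N$. If $N$ is abelian, it consists of scalars.

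A \emph{layer} is a nonabelian Sylow subgroup $R$ of $F(K\cap B)$, say for the prime $\ell$. The characteristic abelian subgroups of $R$ are cyclic and central. By P.~Hall's theorem \cite[III, 13.10]{Hu}, $R$ is the central product of $Z(R)$ and an extraspecial group. Thus $\bar R=R/Z(R)$ is a symplectic space of order $\ell^{2n}$, and $X_R$ has dimension $e=\ell^n$. By \eqref{pzero}, $\ell p_0$ divides $q-1$, so that
\[ q\ge7\quad\text{and}\quad q\ge2\ell+1. \]
Every $G$-submodule of $\bar R$ is nondegenerate, since the centre of its preimage consists of scalars. Hence $\bar R$ is completely reducible. We call $R$ \emph{small} if $e\in\{2,4\}$, and \emph{large} otherwise.

The module $W$ is the tensor product over $\F$ of the $X_R$, of $X_E$ and of one further factor. The elements of $G$ are tensor products of semilinear maps of these factors, so $G$ acts on the projective space of each factor. An element acts trivially on $\PP(X_R)$ if and only if it lies in $C_B(R)$. Since $G$ centralizes $K/(K\cap B)$, Lemma \ref{coprime}(c) shows that
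\begin{equation}\label{inC}
\text{a $\pi$-element of $B$ which centralizes $E$ and all layers lies in $C$.}
\end{equation}

\begin{lemma}\label{small}
If $R$ is a small layer, then the group $T$ induced by $G$ on $\bar R$ is a $\pi'$-group or an abelian $\pi$-group.
\end{lemma}

\begin{proof}
Here $2\notin\pi$, $T$ embeds in $\Sp_4(2)\cong S_6$, and $O_2(T)=1$. Subgroups of odd order of $S_6$ are abelian. So suppose that $1<O_{\pi'}(T)<T$. Then $O_{\pi'}(T)$ has at most two prime divisors and is solvable. Hence, with $\{s,p\}=\{3,5\}$, an element of order $p$ normalizes a nontrivial $s$-subgroup. This does not happen in $S_6$.
\end{proof}

\section{Field automorphisms}

In this section $\F$ is any finite field of characteristic $r\notin\pi$. We write $\F^\times=U\times Z$, where $U$ is a $\pi'$-group of order $u$ and $Z$ is a $\pi$-group of order $c$.

\begin{lemma}\label{numbers}
Let $u>1$, and let $\Gamma$ be a $\pi$-group of automorphisms of $\F$ which acts faithfully on $U$. Let $\alpha$ and $\beta$ be the numbers of regular orbits of $\Gamma$ on $U$ and on $Z$. If $\alpha<d$, then $2\in\pi$, $\alpha c>(d-1)^2$, and
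\[ \beta\ge d-1\qquad\text{or}\qquad(\alpha,\beta,d)=(6,4,7). \]
\end{lemma}

\begin{proof}
Write $n=|\Gamma|$ and $|\F|=q^n$. Then $q\ge r\ge d$ and $r\nmid n$. As $u\ge d>\alpha$, we have $n>1$ and $u>2$. If $2\notin\pi$, then a generator of $U$ and its inverse lie in different regular orbits, contrary to $\alpha<d=2$. So $2\in\pi$, and $q$ and $u$ are odd.

\textbf{Step 1.} The case $n\le4$.

Let $\sigma\in\Gamma$ have prime order and fixed field $\GF(q_0)$. Then $U=C_U(\sigma)\times[U,\sigma]$, and $\Gamma$ is semiregular on $[U,\sigma]-\{1\}$. So $\alpha$ is a positive multiple of $|C_U(\sigma)|$, which forces $C_U(\sigma)=1$. Thus
\[ u=\alpha n+1,\qquad c=k(q_0-1),\qquad \beta=\frac{(q_0-1)(k-1)}n,\qquad\text{where } ku=\frac{q^n-1}{q_0-1}. \]
If $n=2$, then $k$ is even and $\beta\ge(q-1)/2\ge u-1\ge d-1$. If $n=4$, then $k$ is even and $\beta\ge(q^2-1)/4\ge q-1$. If $n=3$ and $k\ge4$, then $\beta\ge q-1$. If $n=3$ and $k\le3$, then $q^2+q+1\le3u\le9d-6\le9q-6$, so that $q\in\{5,7\}$. For $q=5$ we would get $u=31>3d-2$. For $q=7$ equality holds throughout, and $d=7$, $u=19$, $c=18$, $\alpha=6$, $\beta=4$.

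\textbf{Step 2.} The case $n\ge5$.

For each prime $p\mid n$, the subgroup of order $p$ of $\Gamma$ acts nontrivially on some Sylow $\ell_p$-subgroup of $U$, and then $\ell_p\ge p+1$. An element of $U$ has trivial stabilizer if each of its $\ell_p$-parts generates the Sylow subgroup. Hence $\alpha\ge u/\psi$, where $\psi=n\prod_{p\mid n}(1+1/p)$. So $u\le(q-1)\psi$ and $c>q^{n-1}/\psi$. Since $n\beta\ge c-\sum_{p\mid n}q^{n/p}$, we obtain $\beta\ge q$ provided that
\[ q^{n-1}\ge\psi\Bigl(nq+\sum_{p\mid n}q^{n/p}\Bigr). \]
This inequality persists when $q$ increases. It holds for $q=5$ and $n\in\{5,6\}$, and for $q=3$ and $7\le n\le10$. For $n\ge11$ the bracket is at most $2q^{n/2}$, and $2\psi\le n^2\le3^{n/2-1}$. As $r\nmid n$, only $(q,n)=(3,5)$ remains, where $u=121$ and $\alpha=24>d$.

Finally, counting the generators of $U$ gives $\alpha n\ge d-1$, and we have $c>n\beta$. So $\alpha c>(d-1)^2$ if $\beta\ge d-1$. In the exceptional case $\alpha c=108$.
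\end{proof}

\begin{proposition}\label{scalars}
Let $A$ be a $\pi$-group of semilinear maps of an $\F$-space $Y\ne0$. Suppose that $U=1$, or that $Y$ has dimension at least $2$ over the subfield generated by $U$. Then $A$ has at least $d$ regular orbits on the pairs $(Uy_1,Uy_2)$ with $y_1,y_2\in Y$ and $y_1\ne0$.
\end{proposition}

\begin{proof}
If $U=1$, we use an argument from \cite[Section 2]{HP}. Take $y_1\ne0$ and $y_2$ as in Theorem \ref{hp}(a). The pairs $(y_1,y_2+ty_1)$, $t\in\GF(r)$, lie in $r\ge d$ different regular orbits, because an element mapping one of them to another has order divisible by $r$.

Let $U>1$. We may assume that $U$ generates $\F$. By Theorem \ref{hp}(a), there is a two-dimensional subspace $Y_0$ which is centralized by no nonidentity element of $A\F^\times$. So the elements of $A$ which fix every point of $\PP(Y_0)$ are scalars, and a nonidentity scalar in $A$ stabilizes no nonzero $U$-orbit. It therefore suffices to find $d$ regular orbits of the group $T$ induced by $N_A(Y_0)$ on the ordered pairs of distinct points of $\PP(Y_0)$.

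The stabilizer $T_\infty$ of a point $\infty$ is an $r'$-subgroup of $\AGaL_1(\F)$. So it fixes a second point and acts on the remaining points as a subgroup of $\GaL_1(\F)$ on $\F^\times$. Let $\Gamma$ be the group of field automorphisms it induces, and let $\lambda$ be the order of its linear part, which divides $c$. By Lemma \ref{coprime}(a), $T_\infty$ stabilizes a coset of $Z$, and after rescaling it acts on $\F^\times/Z\cong U$ as $\Gamma$ does. The $\alpha|\Gamma|c$ points above the regular orbits on $U$ have trivial stabilizer. Thus $T_\infty$ has at least $\alpha c/\lambda\ge\alpha$ regular orbits.

We may therefore assume that $\alpha<d$, so that $2\in\pi$. By Lemma \ref{numbers} it now suffices to choose $\infty$ with $\lambda\le d-1$. By Dickson's theorem \cite[II, 8.27]{Hu}, the linear part of $T$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and its point stabilizers are cyclic. In the first two cases some point has $\lambda\le2$. For $A_4$ and $S_4$ we have $\lambda\le4$ and $d\ge5$, and for $A_5$ we have $\lambda\le5$ and $d\ge7$.
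\end{proof}

\section{Eigenspaces on large layers}

We use the notation of Section 6 again. The method of this section is the usual count of eigenvectors; compare \cite[Sections 8 and 9]{K2}.

\begin{proposition}\label{point}
Let $R$ be a large layer with $(e,q)\ne(3,7)$, and let $\bar G$ be the group induced by $G$ on $\PP(X_R)$. Then some point has a $\pi'$-group as its stabilizer in $\bar G$.
\end{proposition}

\begin{proof}
Let $L$ be the image of $B$ in $\bar G$. Then $\bar R\unlhd L$, and $S=L/\bar R$ is a completely reducible subgroup of $\Sp_{2n}(\ell)$. In particular $O_\ell(S)=1$ and $|L|<\ell^{2n^2+3n}$. The \emph{contribution} of a subgroup of prime order $p\in\pi$ is the proportion of points that it fixes. Let $\lambda$ be the sum of the contributions of such subgroups in $L$, and $\sigma$ the sum for those not in $L$. We show that $\lambda+\sigma<1$.

\textbf{Step 1.} General estimates.

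Let $g\in L$ have order $p$, and write $|[\bar R,g]|=\ell^{2s}$. Then $s\ge1$ and $p\mid\ell^{2s}-1$. Exactly $\ell^{2s}$ subgroups of order $p$ of $L$ have the same image in $S$ as $\langle g\rangle$. The decomposition $\bar R=[\bar R,g]\perp C_{\bar R}(g)$ gives a tensor decomposition of $X_R$. A lift of $g$ is scalar on the second factor. On the first factor, which has dimension $\ell^s$, its nonscalar powers have Brauer character values of absolute value $1$ \cite[Theorem 3.5]{Is73}. So its eigenspaces have dimension at most
\[ \ell^{n-s}\lceil\ell^s/p\rceil. \]
If $m$ is any upper bound for these dimensions, then $\langle g\rangle$ contributes at most $(e/m)q^{m-e}$.

For each $p$, there are at most $|L|$ subgroups of order $p$ not in $L$. By Hilbert's Theorem 90, each fixes at most $(q_0^e-1)/(q_0-1)$ points, where $q=q_0^p$. The numbers $q_0$ for different $p$ are different powers of $r$. If $q_*$ is the largest of them, then summing gives
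\begin{equation}\label{sigma}
\sigma\le2|L|(q_*/q)^{e-1}\le2|L|\,q^{-(e-1)/2}.
\end{equation}
If $\sigma>0$, then $q$ is not a prime, and $q\ne16$ because $r\notin\pi$.

\textbf{Step 2.} The case that $\ell$ is odd.

We may take $m=e(\ell+1)/2\ell$, and so
\[ \lambda+\sigma\le2\ell^{2n^2+3n}\bigl(q^{-e(\ell-1)/2\ell}+q^{-(e-1)/2}\bigr). \]
As $q\ge2\ell+1$, this is less than $1$ unless $e\in\{3,5,7,9,27\}$. In these cases $\sigma>0$ implies $q\ge25$, $81$, $64$ for $\ell=3$, $5$, $7$, respectively.

\emph{Let $e=27$.} The space $\bar R$ has $7371$ nondegenerate planes. So $L$ has at most $7371\cdot(9+81)+729$ involutions, for which $m=18$. For $p\ge5$ we have $m=6$. Hence $\lambda<0.03$ and $\sigma<0.01$.

\emph{Let $e=7$.} Here $q\ge29$ and $|L|\le16464$. There are at most $29\cdot49$ subgroups of order $2$ or $3$ in $L$, with $m=4$. Hence $\lambda<0.12$ and $\sigma<0.13$.

\emph{Let $e=5$.} Here $q\ge11$ and $|L|\le3000$. There are at most $25$ involutions, with $m=3$, and at most $250$ subgroups of order $3$, with $m=2$. Hence $\lambda<0.82$. If $q\ge81$, then $\lambda<0.01$ and $\sigma<0.92$.

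\emph{Let $e\in\{3,9\}$ and $2\notin\pi$.} Then all primes in $\pi$ are at least $5$. So $q\ge16$, and $q/q_*\ge4^4$ if $\sigma>0$, whence $\sigma<0.01$. For $e=3$ we have $\lambda=0$. For $e=9$ only $p=5$ occurs in $L$, with $m=2$, and $\lambda<0.08$.

\emph{Let $e=9$ and $2\in\pi$.} We have $|\Sp_4(3)|=2^7\cdot3^4\cdot5$. As $O_{\pi'}(S)$ has odd order and $O_3(S)=1$, it has order $1$ or $5$. So $|S|$ divides $640$. A noncentral involution $t$ of $\Sp_4(3)$ is determined by the plane $[\bar R,t]$. For two such involutions in $S$, the sum of their planes is nondegenerate by coprime action, so the planes meet trivially. Thus $S$ contains at most $10$ of them. Hence $L$ has at most $90$ involutions with $m=6$, at most $81$ further involutions with $m=5$, and at most $81\cdot160$ subgroups of order $5$, with $m=2$. This gives $\lambda<0.53$ and $\sigma<0.27$.

\emph{Let $e=3$ and $2\in\pi$.} Then $q\ge13$. The group $T\le\GL_2(3)$ induced by $G$ on $\bar R$ is $\pi'$-closed with $O_3(T)=1$. So it lies in a semidihedral group of order $16$. The group $L$ has at most $9$ involutions, each fixing $q+2$ of the $q^2+q+1$ points, which settles the case $\sigma=0$.

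The determinant of an element on $\bar R$ depends only on the field automorphism it induces. The elements of $T$ of order at most $2$ are $\pm1$ and at most four reflections. So there are at most $\max(1+9,\,4\cdot3)=12$ involutions outside $L$, and for each odd $p\in\pi$ there is at most one subgroup of order $p$. For $q=25$ at most $9\cdot27+12\cdot31=615$ of the $651$ points are fixed. For $q\ge49$ we may replace $|L|$ by $12$ in \eqref{sigma}, and $\lambda+\sigma\le38/q<1$.

\textbf{Step 3.} The case $\ell=2$.

Now $n\ge3$, and $p$ and $r$ are different odd primes. So $q/q_*\ge25$ if $\sigma>0$, and \eqref{sigma} gives $\sigma<0.04$. We may always take $m=e/2$, and $m=3e/8$ if $s\ge3$. For $n\ge6$ this yields
\[ \lambda\le|L|\,7^{-e/2}\le\tfrac34\,2^{2n^2+3n}\,7^{-e/2}<0.85. \]
Let $n\le5$. The subgroups of $L$ above a given subgroup of order $p$ of $S$ together contribute at most $32\cdot7^{-e/2}$. Moreover, if $3\in\pi$, then $S$ is solvable. Indeed, its nonabelian composition factors would be Suzuki groups, whose orders have a prime divisor modulo which $2$ has order at least $12$. No such prime divides $|\Sp_{10}(2)|$.

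\emph{Let $n\in\{4,5\}$ and $3\in\pi$.} The P\'alfy--Wolf bound for solvable completely reducible groups \cite[Theorem 3.5]{MW} gives $|S|\le|\bar R|^{9/4}$. So $\lambda\le16\,e^{9/2}\,7^{-e/2}<0.73$.

\emph{Let $n\in\{4,5\}$ and $3\notin\pi$.} Then $q\ge11$ and we may take $m=e/4$. For $n=5$ we get $\lambda\le2^{65}\cdot11^{-24}<0.01$. For $n=4$, the group $\Sp_8(2)$ has three classes of elements of order $5$ or $7$, with centralizers of orders $3600$, $300$ and $42$ \cite{ATLAS}. These contain fewer than $1.3\cdot10^9$ elements. For $p=17$ we have $m=1$. So $\lambda\le1.3\cdot10^9\cdot2^8\cdot11^{-12}+2^{44}\cdot11^{-15}<0.12$.

\emph{Let $n=3$.} We show that $S$ has at most $60$ subgroups of prime order in $\pi$, so that $\lambda<0.8$. We have $|\Sp_6(2)|=2^9\cdot3^4\cdot5\cdot7$, and the normalizers of subgroups of orders $5$ and $7$ have orders $120$ and $42$ \cite{ATLAS}. So we may assume that $F(S)$ is a $3$-group. It lies in $C_3\wr C_3$ and has at most three generators. Hence a $\pi$-element of order $5$ or $7$ would centralize $F(S)$. It would also normalize each of the fewer than five components of $S$, and centralize it by Lemma \ref{zsig}. So there is no such element. If $S$ is not a $\pi'$-group, then $3\in\pi$ and $S$ is solvable. Then $O_{\pi'}(S)$ centralizes $F(S)$ and is trivial, so $S$ is a $3$-group, with at most $40$ subgroups of order $3$.
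\end{proof}

\section{The primitive case: conclusion}

\begin{theorem}\label{primitive}
Let $G$ and $W$ be as in Section 6. Then one of the following holds.
\begin{enumerate}[\rm (a)]
\item There are $d$ inequivalent regular pairs in $W$.
\item $2\notin\pi$, and there are two $G$-orbits of nonzero tame vectors.
\item $W$ is one-dimensional over a field $\F$ normalized by $G$, and $C\le\F^\times$. Moreover, let $\F_1=C_\F(K)$, $U=O_{\pi'}(\F^\times)$ and $U_1=U\cap\F_1$. Then $U_1>1$ generates $\F_1$, and there is $x\ne0$ such that $Kx\subseteq Ux$ and $\F_1x$ is $A$-invariant.
\end{enumerate}
\end{theorem}

\begin{proof}
If $2\notin\pi$, then one regular pair $(v,w)$ suffices for (a). For if $Kv\ne Kw$, then $(w,v)$ is inequivalent to it, as $|G/K|$ is odd. If $Kv=Kw$, we use $(v,0)$ and $(0,v)$.

\textbf{Step 1.} The case that $E=1$ and there is no layer.

Here $K\cap B$ consists of scalars. In this step we replace $\F$ by $C_\F(C)$. This field still contains $K\cap B$, and the cyclic $\pi'$-group $K/(K\cap B)$ still acts faithfully on it. Define $\F_1$, $U$ and $U_1$ as in (c), and let $m=[\F:\F_1]$. If $k\in K$ generates $K$ modulo scalars, then $k^m\in U_1$. The norm maps $U$ onto $U_1$, so the coset $Uk$ contains elements of order $m$. They are all conjugate under $U$ by Hilbert's Theorem 90. As $A$ stabilizes $Uk$, it fixes one of them, say $k_1$.

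Then $W_1=C_W(k_1)$ is an $A$-invariant $\F_1$-form of $W$. The action of $A$ on $W_1$ is faithful, since $m$ is a $\pi'$-number. For $y\in W_1$ we have $Ky\subseteq Uy$ and $Uy\cap W_1=U_1y$. So Proposition \ref{scalars}, applied to $\F_1$ and $W_1$, gives (a) unless (c) holds.

\textbf{Step 2.} The case that $q=7$ and some layer $R$ has $e=3$.

By \eqref{pzero} we have $2\in\pi$, and so $d=3$. Also $G=B$, and $F(K)=R$ is extraspecial of order $27$ and exponent $3$. As $K/R$ is a completely reducible subgroup of odd order of $\SL_2(3)$, we have $K=R$. Write $W=X_R\otimes Y$. Since $G$ induces a $\pi$-group on $\PP(Y)$, Theorem \ref{hp}(b) gives nonzero $y_1,y_2\in Y$ such that an element of $G$ which fixes $\langle y_1\rangle$ and $\langle y_2\rangle$ is trivial on $\PP(Y)$.

Choose a basis $x_0,x_1,x_2$ of $X_R$ such that $R$ is generated by $\mathrm{diag}(1,2,4)$ and a cyclic permutation, and let $t$ fix $x_0$ and interchange $x_1$ and $x_2$. Consider the pairs $(\xi\otimes y_1,\eta\otimes y_2)$, where $(\xi,\eta)$ is one of
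\[ (x_1-x_2,\,x_0),\qquad(x_0,\,x_1-x_2),\qquad(x_1-x_2,\,x_1+x_2). \]
A $\pi$-element of prime order which stabilizes both $K$-orbits lies in $N_{\GL(X_R)}(R)$. So it is an involution, and it is congruent to $-1$, $t$ or $-t$ modulo $R$. Each of these three maps negates $\xi$ or $\eta$. As $|K|$ is odd, no nonzero vector is $K$-conjugate to its negative, so the pairs are regular. They are inequivalent, because $x_0$ is an eigenvector of a noncentral element of $R$, whereas $x_1\pm x_2$ are not.

\medskip
From now on Proposition \ref{point} applies to all large layers $R_1,\dots,R_t$. Choose $x_i\in X_{R_i}$ spanning a point as in that proposition. Write $W=X_{R_1}\otimes\dots\otimes X_{R_t}\otimes Y$ and $x=x_1\otimes\dots\otimes x_t$. Let $G_0$ be the stabilizer of $x\otimes Y$, which we identify with $Y$; if $t=0$, then $Y=W$ and $G_0=G$. An element of $G$ which maps a nonzero vector of $Y$ into $Y$ lies in $G_0$. Every $\pi$-element of $G_0$ lies in $C_B(R_i)$ for all $i$. Put $K_0=K\cap G_0$ and $C_0=C\cap G_0$. Then $C_0=C\cap B$ if $t>0$, and $C_0=C$ if $t=0$. So $C_0\unlhd G$, and $Y$ is a faithful homogeneous $C_0$-module.

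\textbf{Step 3.} The case that $E=1$, $t>0$, and there is no small layer.

Choose nonzero $y_1,y_2\in Y$ with trivial common stabilizer in $C_0$. Let $\tilde x$ arise from $x$ by replacing $x_1$ with any nonzero vector of $X_{R_1}$. By Lemma \ref{coprime}(a) and \eqref{inC}, a $\pi$-element which stabilizes $K(x\otimes y_i)$ lies in $C_0$. An element of $C_0$ fixes every vector of a $K$-orbit that it stabilizes. So the pairs $(x\otimes y_1,\tilde x\otimes y_2)$ and $(\tilde x\otimes y_1,x\otimes y_2)$ are regular. If $G$ has $k$ orbits on $\PP(X_{R_1})$, we obtain $2k-1$ inequivalent regular pairs.

We may assume that $2\in\pi$, so that the prime $\ell\ge d$ belonging to $R_1$ is odd. It suffices to show that $2k-1\ge\ell$. If $\ell=3$, the points fixed by a nonidentity element of $\bar R_1$ form a nonempty invariant set. Their proportion is at most $\frac32(e^2-1)q^{-2e/3}<1$, so $k\ge2$. If $\ell\ge5$, then
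\[ k\ge\frac{q^{e-1}}{\ell^{2n}\,|\Sp_{2n}(\ell)|\,\log_rq}. \]
For $e=5$ this is at least $11^4/3000>4$. Otherwise it is at least $(2\ell)^{e-2}\ell^{-2n^2-3n}\ge\ell$. So (a) holds.

\medskip
In the remaining case $E>1$ or there is a small layer. Let $R$ be the small layer, or $R=1$ if there is none. Then $N=RE\le K_0$ is nonabelian, $2\notin\pi$, and $\dim_\F Y\ge2$. Note that a $\pi$-element of $G_0$ which is trivial on $\PP(Y)$ is a scalar.

\textbf{Step 4.} Every nonzero $y\in Y$ with $C_{C_0}(y)=1$ is tame.

Let $D$ be a $\pi$-subgroup fixing $y$. Then $D\le G_0$, and (T1) holds. The group $Q=[K,D]\le K\cap B$ centralizes the large layers. By Lemma \ref{small} it centralizes $R/Z(R)$, so it induces inner automorphisms on $R$. Hence $Q\le R\,C_{K\cap B}(F(K\cap B))$, which gives (T2).

Let $D_1\le D$ be such that $Q_1=[K,D_1]$ is solvable. Then $D_1$ centralizes $E$, and so does $Q_1$. Thus $Q_1\le R\,Z(\Fs(K\cap B))$ is nilpotent. By Lemma \ref{small} and \eqref{inC} we also have $D_1'\le D\cap C=1$. This proves (T3).

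By Theorem \ref{hp}(a) such vectors $y$ exist, as we shall see in the next two steps. If they form two or more $G_0$-orbits, then (b) holds. So we assume that they form at most one orbit, and we find a regular pair.

\textbf{Step 5.} The case that $C_0$ is abelian.

Then $C_0$ acts fixed point freely, and so $G_0$ is transitive on $Y-\{0\}$. In particular, all vectors of $Y$ are decomposable in the tensor decomposition of Section 6. Hence $Y=X_R$ or $Y=X_E$. We show that a $\pi$-element $g$ which fixes a vector $y\ne0$ is trivial, so that $(y,0)$ is regular.

Let $Y=X_R$. If $e=4$, the points fixed by nonidentity elements of $\bar R$ form a nonempty invariant set of proportion at most $30q^{-2}<1$, a contradiction. If $e=2$, then $R$ has a unique quaternion subgroup of order $8$. It spans a matrix algebra of degree $2$ over $\GF(r)$, and the kernels of the elements of rank one in this algebra form an invariant set of $r+1$ points. So $q=r$, and $G_0$ induces a subgroup of $S_4$ containing $\bar R$ on $\PP(Y)$. If this is not a $\pi'$-group, then it is $A_4$. Being transitive on $q+1\ge8$ points, it is then regular. In both cases $g=1$.

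Let $Y=X_E$. We use Hering's classification of transitive linear groups (\cite{He}; see \cite[Appendix 1]{Li}). It shows that $E$ is quasisimple and irreducible on $Y$ over $\GF(r)$, and that either $Y$ is the natural module of $E=\SL_a(q_1)$, $\Sp_a(q_1)$ or $G_2(q_1)$, or $E/Z(E)$ is one of $A_5$, $A_6$, $A_7$, $\mathrm{PSL}_2(13)$, $\mathrm{PSU}_3(3)$. In the first case $\F\subseteq\End_E(Y)=\GF(q_1)$, so $q-1$ divides $|E|$, contrary to \eqref{pzero}. In the second case $\Aut(E)$ is a $\pi'$-group. So $g$ centralizes $E$, $C_Y(g)=Y$, and $g=1$.

\textbf{Step 6.} The case that $C_0$ is nonabelian.

Write $Y=Y_0\otimes_{\F_0}M$, where $Y_0$ is an irreducible $C_0$-module and $\F_0=\End_{C_0}(Y_0)$. As $|C_0|$ is odd and prime to $r$, we have $\dim Y_0\ge3$. The group $K_0$ acts on $Y$ through a subgroup $\bar K_0$ of $\GL(M)$, and $N$ acts faithfully and completely reducibly. So $\dim M\ge2$. The rank of a tensor is preserved by $G_0$. By Theorem \ref{hp}(a) there are tensors of rank $2$ with trivial stabilizer in $C_0$, and there are also such tensors of rank $3$ if $\dim M\ge3$. Hence $\dim M=2$, and $\bar K_0$ is irreducible.

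The vectors with trivial stabilizer in $C_0$ form one $G_0$-orbit, so the number of $K_0$-orbits on them is a $\pi$-number. They have rank $2$, so $\GL(M)$ permutes them semiregularly. Therefore $|\GL(M):\bar K_0|$ is a $\pi$-number. The irreducible group $\bar K_0$ thus contains a Sylow $r$-subgroup of $\GL(M)$, and hence contains $\SL(M)$. It follows that $\GL(M)$ and $\F_0^\times$ are $\pi'$-groups.

Let $Y_1=Y_0\otimes m$ for some $m\ne0$, and let $A_1$ be a Hall $\pi$-subgroup of $J=N_G(Y_1)$. Since $Y_1$ is an irreducible $C_0$-module, every element of $G$ which maps a nonzero vector of $Y_1$ into $Y_1$ lies in $J$. Also, $J\cap K$ acts on $Y_1$ by scalars of $\F_0$. An element of $A_1$ which is trivial on $Y_1$ centralizes $C_0$, so it acts on $Y$ as an element of $\GL(M)$, and is trivial. By Proposition \ref{scalars} there are $y_1\ne0$ and $y_2$ in $Y_1$ whose $\F_0^\times$-orbits have trivial common stabilizer in $A_1$. The common stabilizer of $Ky_1$ and $Ky_2$ in $G$ lies in $KJ=KA_1$ and meets $A_1$ trivially. So it is $K$, and $(y_1,y_2)$ is regular.
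\end{proof}

\section{Modules induced from one-dimensional groups}

The exceptional triple in Lemma \ref{numbers} requires one more colouring result.

\begin{lemma}\label{seven}
Let $d=7$, and let $T\le\Sym(\Omega)$ be a transitive $\pi$-group. Then there is a map $\kappa:\Omega\to\{0,1,2,3,4\}$ whose stabilizer fixes every $\omega$ with $\kappa(\omega)\ne0$ and has no orbit of length greater than $6$.
\end{lemma}

\begin{proof}
We may assume that $|\Omega|>1$. Let $\Lambda\subseteq\Omega$ be a minimal block with more than one point. By Theorem \ref{hp}(c), applied to the translates of $\Lambda$, it suffices to find seven inequivalent maps with the stated property for the primitive group induced on $\Lambda$.

If $|\Lambda|\le6$, take any of the eleven subsets of $\{1,2,3,4\}$ of size at most $2$. Use each of its values once, and use $0$ elsewhere. If $|\Lambda|\ge7$, then Theorem \ref{seress}(a) gives a regular colouring, which we may assume to have four nonempty classes. This yields five maps with different images. Splitting off a point gives five nonempty classes, not all of the same size, and hence at least two further inequivalent maps.
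\end{proof}

\begin{proposition}\label{monomial}
Let $G$ and $V$ be as in Theorem C, and let $V=\bigoplus_{\omega\in\Omega}W_\omega$, $W$, $J$ and $n$ be as in Section 4. Suppose that $J/C_J(W)$ has a nontrivial normal $\pi$-subgroup and satisfies Theorem \ref{primitive}(c). Then Theorem C holds for $G$ and $V$.
\end{proposition}

\begin{proof}
Let $\F$, $\F_1$, $U$, $U_1$ and $x$ be as in Theorem \ref{primitive}(c). Let $\Gamma$ be the $\pi$-group induced by $J$ on $\F_1$, and define $\alpha$ and $\beta$ for $\F_1$ and $\Gamma$ as in Lemma \ref{numbers}. Let $\gamma_1,\dots,\gamma_\beta$ represent the regular orbits of $\Gamma$ on $O_\pi(\F_1^\times)$.

The group $J\cap K$ stabilizes $U\gamma x$ for each $\gamma\in\F_1$. An element of $J$ which stabilizes $Ux$ and induces $\sigma\in\Gamma$ maps $U\gamma x$ to $U\sigma(\gamma)x$. Hence the pairs $(Ux,U\gamma_ix)$ lie in different $J$-orbits, and a $\pi$-element stabilizing one of them is trivial on $W$. In particular, the $(x,\gamma_ix)$ are inequivalent regular pairs. Also, every nonzero vector of $W$ is tame, since its stabilizer is cyclic and contains no nontrivial scalar, and all commutators are scalars.

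\textbf{Step 1.} Reductions.

If $n>1$ and $\alpha<d$, then $\beta\ge1$, and Proposition \ref{induce}(a) applies. Suppose that $n>1$, and that $2\notin\pi$ or $n\notin\{3,5\}$. A nontrivial scalar $\pi$-element moves $Ux$, so $J\cap K$ has at least two orbits on $W-\{0\}$. We are done by Proposition \ref{induce}(b) and Lemma \ref{tame}, with $w=0$.

If $n=1$ and $\beta\ge d-1$, we glue $(x,0)$ and $d-1$ of the pairs $(x,\gamma_ix)$. Then Lemma \ref{tame} applies to $D$. Moreover $D$, and hence $[K,D]$, acts trivially on every $W_\omega$ in which $w$ has a nonzero component. So Theorem C(a) holds as well.

By Lemma \ref{numbers}, two cases remain:
\begin{enumerate}[\rm (i)]
\item $\alpha\ge d$, and either $n=1$, or $2\in\pi$ and $n\in\{3,5\}$;
\item $n=1$ and $(\alpha,\beta,d)=(6,4,7)$.
\end{enumerate}
In both cases $K$ induces a regular cyclic group on each of its orbits on $\Omega$. So the group $K^\Omega$ induced on $\Omega$ is abelian, $K$ is solvable, and Theorem C(b) is automatic.

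\textbf{Step 2.} A group of diagonal maps.

Let $\UU\le\GL(V)$ be the direct product of the $G$-translates of $U$, one for each $W_\omega$. It is a $\pi'$-group normalized by $G$. The quotient $\bar\UU=\UU/[\UU,K]$ is a direct product of groups $\bar U_\Delta$, one for each $K$-orbit $\Delta$ on $\Omega$. The factor belonging to $W$ is $U/[U,J\cap K]$, and the norm identifies it $J$-equivariantly with $U_1$.

Choose $v_0\in V$ such that, for each $\Delta$, the components of $v_0$ on $\Delta$ lie in a single $K$-orbit of $G$-translates of $x$. Then $Kv_0\subseteq\UU v_0$. In case (i) put $w=0$. In case (ii) take $\kappa$ from Lemma \ref{seven}, put $\gamma_0=0$, and choose $w$ such that the component of $(v_0,w)$ at $\omega$ is a translate of $(x,\gamma_{\kappa(\omega)}x)$. In both cases $Kw\subseteq\UU w$. Let
\[ D^*=C_A(\UU v_0)\cap C_A(\UU w). \]
In case (ii), $D^*$ preserves $\kappa$. So its orbits on $\Omega$ have length at most $6$, and it is trivial on $W_\omega$ whenever $\kappa(\omega)\ne0$. Thus $[K,D^*]$ fixes $w$ in both cases.

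There is $\tau\in\bar\UU$ whose stabilizer in $D^*$ stabilizes every $\Delta$ and centralizes $\bar\UU$. To see this, take the components of $\tau$ from translates of the regular $\Gamma$-orbits on $U_1$. In case (i), use $d$ of these orbits according to a regular colouring of the set of $K$-orbits. In case (ii), use different $\Gamma$-orbits at different points of each $D^*$-orbit.

\textbf{Step 3.} Dividing $\tau$ between a vector and $K/K'$.

By Lemma \ref{coprime}(a), we may replace $v_0$ by an element of $\UU v_0$ which is fixed by $D^*$. The group $\UU$ is regular on $\UU v_0$, so $K\UU=\UU\rtimes P$, where $P=C_{K\UU}(v_0)$. The natural map $\UU\to\bar\UU$ extends to a $D^*$-equivariant homomorphism $\delta:K\UU\to\bar\UU$ which is trivial on $P$. Put $M=\delta(K)$. The map
\[ \UU v_0\to\bar\UU/M,\qquad tv_0\mapsto\delta(t)M, \]
is $D^*$-equivariant and constant on $K$-orbits.

Choose $t\in\UU$ with $\delta(t)=\tau$, and put $v=tv_0$. Then $D=C_A(Kv)\cap C_A(Kw)$ lies in $D^*$, which gives Theorem C(a). Moreover, $D$ stabilizes $\tau M$, and so it fixes some $\tau_0\in\tau M$. The element $\tau_0^{-1}\tau$ of the abelian quotient $M$ of $K$ has stabilizer $D_0=C_D(\tau)$, and $D_0$ centralizes $M$.

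Let $g\in D_0$ centralize $K^\Omega$. It fixes a point of each $\Delta$, and hence all of $\Omega$. Since $g$ centralizes $\bar\UU$, since $U_1$ generates $\F_1$, and since $[\F:\F_1]$ is a $\pi'$-number, $g$ is linear on each $W_\omega$. As it fixes $v_0$, we get $g=1$. So $D_0$ is faithful on $K^\Omega$. It is abelian, because it normalizes the cyclic group induced by $K$ on each $\Delta$. By Lemma \ref{abelian}, $D$ has a regular orbit on $K/K'$.

Consequently every $D_1\le D$ has a regular orbit on $[K/K',D_1]$, which is an abelian quotient of $[K,D_1]$. This proves Theorem C(c).
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem C]
Write $V=\bigoplus_{\omega\in\Omega}W_\omega$, where $G$ permutes the summands transitively and the stabilizer $J$ of a summand $W$ acts primitively on $W$. We have $C_V(C)=0$. If $C\cap J$ fixed a nonzero vector of $W$, then the sum of its $C$-orbit would be a nonzero element of $C_V(C)$. Hence $O_\pi(J/C_J(W))>1$, and Theorem \ref{primitive} applies. In case (a) we use Proposition \ref{induce}(a). In case (b) we have $d=2$, and we use Proposition \ref{induce}(b) and Lemma \ref{tame}, with $w=0$. Case (c) is Proposition \ref{monomial}.
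\end{proof}

\begin{proof}[Proof of Theorem A]
The classes $c_1$ and $c_2$ exist by Lemma \ref{reduction}. Since their stabilizers intersect trivially, $|C_A(c_1)|\,|C_A(c_2)|\le|A|$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Every subgroup $D$ of $A$ stabilizes exactly $k(C_H(D))$ classes of $H$, by Lemma \ref{coprime}(a). By the Glauberman--Isaacs correspondence (\cite[Chapter 13]{Is} and \cite{Is73}), it fixes the same number of irreducible characters. So the two actions of $A$ are permutation isomorphic \cite[Lemma 13.23]{Is}, and Theorem A applies.
\end{proof}

\section{Outlook}

We end with two remarks on the limits of these results.

First, one cannot require $D=1$ in Theorem C, and one class need not suffice in Theorem A even if $A$ is cyclic. The following is a variant of \cite[Theorem B]{K1}. Let $V=\GF(5^3)$, let $K\le V^\times$ have order $31$, and let $A\cong C_6$ be generated by $-1$ and $\varphi:y\mapsto y^5$. Since $y^4\in K$ for all $y\ne0$, the map $\varphi$ stabilizes every $K$-orbit on $V$. The remaining classes of $H=VK$ are cosets of $V$, and they are stabilized by $-1$. So every base of size two consists of one class inside $V$ and one class outside $V$.

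Second, coprimeness cannot be omitted, since inner automorphisms stabilize all classes. What remains open is the description of the coprime actions in which the bound $|A|^{1/2}$ is attained, a problem posed for $p$-groups in \cite[Section 13]{K2}. Theorem A shows that in every such action $A$ has an exact factorization $A=C_A(c_1)C_A(c_2)$ into two class stabilizers of equal order.

\end{document}
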